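# Universal barriers for quantised supercurrent decay in a rough annular condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energy barrier that protects multiply-charged superflow in a narrow ring-shaped Bose-Einstein condensate with an arbitrary potential. Within mean-field theory we prove that a subcritical current $I$ is protected by a barrier of at least $2\hbar[\sqrt{I_c^2-I^2}-I\arccos(I/I_c)]$, where $I_c$ is the critical current of the same ring. This is the barrier of a tunnel junction, and no larger function of $I$ and $I_c$ is valid for all traps. A refined bound is optimal for each charge $q$. We also obtain a bound in terms of the critical charge, and an extension to flat channels of any width that includes decay by vortices. A complementary upper bound shows that, for large $q$, the exponent with which the barrier vanishes at $I_c$ lies between $5/4$ and $3/2$, whatever the roughness.

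## I. Introduction

A superfluid in a ring can change its winding number $q$ only through a phase slip, during which its density vanishes somewhere. Two quantities govern this process. The critical current $I_c$ limits the stationary flows that the ring can carry, while the energy barrier $\Delta_q$ sets the rate of thermally activated decay of slower flows.

Both regimes of decay were seen by Moulder *et al.* [1], who prepared atomic supercurrents with charges up to $q=10$ and resolved the quantised decay of the $q=3$ state. Rapid decay set in close to the surface critical velocity [2] at the narrowest point of their rough trap, and rare stochastic slips occurred below it. The barrier opposing these slips, and its relation to the measured critical flow, were left open.

Barriers have been calculated for particular systems. For a tunnel junction the barrier vanishes as $(1-I/I_c)^{3/2}$ [3], and a uniform chain of junctions has the same barrier [4]. For a uniform wire the exponent is $5/4$ [5,6], and this theory has been adapted to condensate rings [7]. Uniform wide films have also been treated [8]. Closest to our work, Marychev and Vodolazov [9] studied bridges of finite length or with one defect, and found that even a weak defect changes the exponent to $3/2$. For atomic rings with a weak link, barriers and decay rates have been computed numerically in specific traps [10]. Recent work shows that added barriers or impurities can even raise the critical circulation [11]. To our knowledge, no relation between $\Delta_q$ and $I_c$ has been established for a general potential, which is the relevant case when the roughness is poorly known.

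In this paper we derive such a relation. For a narrow ring with any potential, the subcritical state of charge $q$ and atom current $I_q$ obeys

$$
\Delta_q\ \ge\ \hbar I_c\,B(I_q/I_c),\qquad B(r)=2\left(\sqrt{1-r^2}-r\arccos r\right). \tag{1}
$$

Thus no ring is more fragile than a current-biased tunnel junction with the same critical current. The main new step is to reflect the density about that of a faster stationary flow. This removes both the potential and the interaction from the problem.

We define the model in Sec. II and derive the reflection inequality in Sec. III. In Sec. IV we prove Eq. (1), show that it is optimal, and extend it. In Sec. V we bound the barrier from above and discuss the range of currents in which stochastic slips occur. Section VI gives our conclusions and the limits of the theory.

## II. Supercurrents in rough rings

### A. Model and energy barrier

We set $\hbar=m=1$ and let $x$ be the periodic coordinate along the ring. At chemical potential $\mu$ the energy is

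$$
F[\psi]=\oint\left[\tfrac12|\psi'|^2+e(x,|\psi|^2)-\mu|\psi|^2\right]dx,\qquad e(x,n)=\int_0^n u(x,n')\,dn'. \tag{2}
$$

Here $u(x,n)$ is the local chemical potential at line density $n$, including the trap. We assume that $u$ and its density derivatives $u_n$, $u_{nn}$ are continuous, and that

$$
u_n>0,\qquad -u_n\le n\,u_{nn}\le 0. \tag{3}
$$

In words, $u$ is increasing and concave in $n$, and the sound speed $\sqrt{nu_n}$ does not decrease with density. The dependence on $x$ is otherwise arbitrary. Equation (3) covers the Gross-Pitaevskii (GP) case $u=V(x)+g(x)n$. It also covers $u=V(x)+\omega_\perp(x)\sqrt{1+4an}$, the standard model of a condensate that swells in its transverse trap [12].

Write a nodeless state of winding $q$ as $\psi=fe^{i\varphi}$. For any $I$ we have $f^2\varphi'^2/2\ge I\varphi'-I^2/2f^2$, so

$$
F[\psi]\ \ge\ G_I[f]+2\pi qI,\qquad G_I[f]\equiv F[f]-\frac{I^2}{2}\oint\frac{dx}{f^2}. \tag{4}
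$$

Equality holds when the current $f^2\varphi'$ equals $I$ everywhere. The phase profile with uniform current is optimal for given $f$ and $q$, and has flow energy $(2\pi q)^2/(2\oint f^{-2}dx)$.

Let $\psi_q$ be a metastable state of energy $F_q$. Its barrier $\Delta_q$ is the infimum of $\max_t F[\psi_t]-F_q$ over all paths $\psi_t$, continuous in the energy norm, from $\psi_q$ to a nodeless state of another winding. Fixing the atom number only restricts the paths, so all our lower bounds also hold at fixed atom number.

### B. Critical current

Stationary flows are the positive periodic solutions of

$$
f''=N_I(f)\equiv \frac{I^2}{f^3}+2f\,[u(x,f^2)-\mu]. \tag{5}
$$

We assume that there is one with $I>0$, and define $I_c$ as the supremum of such $I$. Equation (3) makes $N_I$ convex in $f$, since $\partial_f^2N_I=12I^2/f^5+4f(3u_n+2nu_{nn})$. The following facts are of a type familiar from convex elliptic problems [13].

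**Lemma 1.** *The current $I_c$ is finite. For $0\le I\le I_c$, Eq. (5) has a largest solution $f_I$, which decreases continuously with $I$. For $I<J\le I_c$, $f_I$ minimises $G_I$ among all $f\ge f_J$. The lowest eigenvalue of $L_I=-\partial_x^2+\partial_fN_I(f_I)$ is positive for $I<I_c$ and zero at $I_c$.*

*Proof.* At the maximum of a solution $N_I\le0$, which bounds both $f$ and $I$.

Call a positive function a subsolution for current $J$ if $f''\ge N_J(f)$. Let $\underline f$ be one, take $I<J$, and minimise $G_I$ over $f\ge\underline f$. A minimiser $f_I$ exists because $G_I$ is coercive on this set. It obeys $f_I''\le N_I(f_I)$, with equality where $f_I>\underline f$. Near a point of contact $f_I-\underline f$ would be strictly concave, which is impossible at its minimum. Hence $f_I>\underline f$, and $f_I$ solves Eq. (5).

By convexity, every subsolution $f$ for a current $I'\ge I$ satisfies

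$$
L_I(f_I-f)\ \ge\ (I'^2-I^2)/f^3 .
$$

Taking $f=\underline f$ and projecting on the positive ground state of $L_I$ shows that $L_I>0$. Its inverse then has a positive kernel, so the same inequality gives $f_I\ge f$, strictly if $I'>I$. Thus any solution lying above $\underline f$ is the largest one, and it decreases with $I$. The implicit function theorem makes it differentiable in $I$.

As $I\to I_c$, integrating Eq. (5) around the ring bounds $\oint f_I^{-3}dx$, and therefore also $|f_I'|$. Together these bounds keep $f_I$ away from zero, so it converges to a solution at $I_c$. The lowest eigenvalue there must vanish, since otherwise the branch would continue beyond $I_c$. ∎

The total phase $\Phi(I)=I\oint f_I^{-2}dx$ increases continuously from zero to a value that we call $2\pi q_c$. Each integer $1\le q<q_c$ therefore defines a stationary state $\psi_q$, whose current $I_q$ solves $\Phi(I_q)=2\pi q$. These are the *subcritical states*. With $\mathcal G(I)\equiv G_I[f_I]$, stationarity gives

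$$
\mathcal G'(I)=-\Phi(I),\qquad F_q=\mathcal G(I_q)+2\pi qI_q. \tag{6}
$$

## III. Reflection of the density

We fix two currents $0<I<J\le I_c$ and write

$$
r=I/J,\qquad \kappa=\sqrt{1-r^2}.
$$

We factor out the faster flow, in the manner of Ref. [14], by setting $f=f_Jh$ and $n_J=f_J^2$. We also use its phase as the coordinate, $d\theta=J\,dx/n_J$, so that the ring has length $\Phi(J)$. Integrating by parts and using Eq. (5) for $f_J$ gives

$$
G_I[f]=\frac J2\oint\left(h_\theta^2-h^2-\frac{r^2}{h^2}\right)d\theta+\oint\left[e(x,f^2)-u(x,n_J)f^2\right]dx. \tag{7}
$$

Let $\eta=1-h^2$ be the fractional depletion. The mirror image of $f$ is

$$
f^*=f_J\sqrt{1+|\eta|},
$$

in which every dip below $n_J$ has become a bump of the same size. Concavity of $u$ gives

$$
e(x,n_J+\delta)-e(x,n_J-\delta)\le 2\delta\,u(x,n_J)\qquad(0\le\delta\le n_J),
$$

so reflection does not increase the second integral in Eq. (7). The change in the first integral is explicit. Moreover $f^*\ge f_J$, so Lemma 1 gives $G_I[f^*]\ge\mathcal G(I)$. We obtain

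$$
G_I[f]-\mathcal G(I)\ \ge\ J\int_{\eta>0}\left[A(\eta)\,\eta_\theta^2+P(\eta)\right]d\theta, \tag{8}
$$

$$
A=\frac{\eta}{4(1-\eta^2)},\qquad P=\eta-\frac{r^2\eta}{1-\eta^2}=4A\,(\kappa^2-\eta^2).
$$

Neither the trap nor the equation of state appears in the integrand.

We next choose a surface that every phase slip must cross. On $[0,\kappa]$ the function $P$ is strictly concave, vanishes at both ends, and peaks at some $\eta_*$. For $0\le b\le\eta_*$, define $\sigma(b)\in[\eta_*,\kappa]$ by $P(\sigma(b))=P(b)$. For $b>\eta_*$ set $\sigma(b)=\eta_*$. The *well* is the set of profiles with

$$
\max\eta\le\sigma(b),\qquad b=\max(\min\eta,\,0),
$$

and its *rim* is the subset where equality holds. For a localised dip the rim is simply $\max\eta=\kappa$. The dependence on $b$ accounts for depletion that extends around the whole ring. Since $\kappa<1$, all profiles in the well are nodeless.

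**Lemma 2.** *In the well, $G_I[f]\ge\mathcal G(I)$. If $\Phi(J)\ge\pi$, then on the rim $G_I[f]\ge\mathcal G(I)+JB(r)$.*

*Proof.* In the well the integrand of Eq. (8) is non-negative, which gives the first claim.

On the rim $b\le\eta_*$. The positive part of $\eta$ ranges over $[b,\sigma(b)]$ and, being periodic, crosses this interval at least twice. Set $E=P(b)$, so that $P\ge E$ inside the interval and $P\le E$ in the rest of $[0,\kappa]$. Inside it,

$$
A\eta_\theta^2+P\ \ge\ E+2\sqrt{A(P-E)}\,|\eta_\theta|\ \ge\ E+\frac{P-E}{\sqrt{\kappa^2-\eta^2}}\,|\eta_\theta|,
$$

where we used $\sqrt{P-E}\ge(P-E)/\sqrt P$. The integral in Eq. (8) is therefore at least

$$
E\,\Phi(J)+2\int_0^\kappa\frac{P-E}{\sqrt{\kappa^2-\eta^2}}\,d\eta
=E\,[\Phi(J)-\pi]+2\int_0^\kappa\frac{z^2\,dz}{r^2+z^2}, \tag{9}
$$

with $z=\sqrt{\kappa^2-\eta^2}$. The first term is non-negative and the second equals $B(r)$. ∎

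We will use three elementary properties of $B$. It is decreasing, with $B'=-2\arccos r$. The product $JB(I/J)$ increases with $J$, with derivative $2\kappa$. Finally, $\arccos r\ge\sqrt{2(1-r)}$ and the last integral in Eq. (9) give, respectively,

$$
B(r)\ge\tfrac{4\sqrt2}{3}(1-r)^{3/2},\qquad B(r)\ge\tfrac23\kappa^3. \tag{10}
$$

## IV. Metastability of multiply-charged superflow

### A. Minimal barrier

Our main result holds for every potential and every equation of state allowed by Eq. (3).

**Theorem 1.** *Every subcritical state is a local minimum of $F$. For every $0<I\le I_q$ its barrier satisfies*

$$
\Delta_q\ \ge\ I_c\,B(I/I_c)-\int_I^{I_q}\left[2\pi q-\Phi(I')\right]dI'. \tag{11}
$$

*The choice $I=I_q$ gives Eq. (1).*

*Proof.* Take $J=I_c$, so that $\Phi(J)>2\pi$. The state $\psi_q$ has $\eta<0$ everywhere and lies strictly inside the well. The winding cannot change within the well, so any path that changes it first reaches the rim, still with winding $q$. At that point Eq. (4) and Lemma 2 give

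$$
F\ge\mathcal G(I)+2\pi qI+I_cB(I/I_c).
$$

Subtracting $F_q$ and using Eq. (6) yields Eq. (11). For $I=I_q$, the first part of Lemma 2 gives $F\ge F_q$ for all states of winding $q$ in the well. ∎

The best choice of $I$ in Eq. (11) accounts for the drop in current during a slip. It requires only the stable current-phase relation, and no knowledge of the saddle point.

### B. Optimality

**Theorem 2.** *For each $q\ge1$ and each limiting ratio $0<I_q/I_c<1$, there is a sequence of GP rings with constant $g$ for which Eq. (11), at the best $I$, tends to an equality. As $q\to\infty$ their barriers approach the right-hand side of Eq. (1).*

*Proof.* Let $n_0$ be the ground-state density, and substitute $\psi=\sqrt{n_0}\,v$ and $dy=dx/n_0$. Currents and windings are unchanged, and up to a constant

$$
F=\tfrac12\oint\left[|v_y|^2+\gamma(y)(1-|v|^2)^2\right]dy,\qquad\gamma=gn_0^3 .
$$

Every smooth positive $\gamma$ arises in this way, from $V=\mu-gn_0+(\sqrt{n_0})''/(2\sqrt{n_0})$. We let $\gamma\to0$ uniformly on a link of length $d$, and $\gamma\to\infty$ locally uniformly on the remaining length $Y$. This is the short-link limit of Aslamazov and Larkin [15].

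Consider trial states in which $v$ runs linearly from $1$ to $e^{i\phi}$ across the link. Elsewhere it has unit modulus and uniformly accumulates the phase $2\pi q-\phi$. Their energy tends to

$$
U(\phi)=\frac{1-\cos\phi}{d}+\frac{(2\pi q-\phi)^2}{2Y}.
$$

We first identify the limit of $f_I$ for $I<1/d$. Take the modulus of a linear complex function carrying a current slightly above $I$, on an interval slightly longer than the link, with end values slightly below $1$. Continue it smoothly by a positive function below $1$. The result is a subsolution once $\gamma$ is large enough outside that interval.

By the proof of Lemma 1, any limit of $f_I$ is therefore no smaller than the trial modulus with $\phi=\arcsin(Id)$. Also $f_I\le1$ by the maximum principle. In the link the limit solves $f_{yy}=I^2/f^3$ with end values $1$. This problem has two solutions, corresponding to $\phi$ and $\pi-\phi$, and the lower bound selects the first. Hence

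$$
\liminf I_c\ge1/d,\qquad \Phi(I)\to\arcsin(Id)+IY .
$$

Choose $0<\phi_q<\pi/2$ and set $Y=(2\pi q-\phi_q)d/\sin\phi_q$. Then $I_q\to\sin\phi_q/d$, and Eq. (6) gives $F_q\to U(\phi_q)$. The derivative $U'$ is concave on $[0,\pi]$, zero at $\phi_q$, positive at $\pi/2$ and negative at $\pi$. So $U$ has a single maximum in $(\phi_q,\pi)$, at some $\phi_s>\pi/2$. Inserting $I=\sin\phi_s/d$ in Eq. (11) gives

$$
\liminf\Delta_q\ge U(\phi_s)-U(\phi_q).
$$

For the reverse inequality, join $\psi_q$ to the trial state at $\phi_q$ by interpolating the density linearly, with optimal phase. This has vanishing cost, because $F[\sqrt n]$ is convex in $n$ and the two densities converge uniformly to the same limit. Then increase $\phi$ just past $\pi$, where the winding drops to $q-1$. This path gives $\limsup\Delta_q\le U(\phi_s)-U(\phi_q)$.

The two bounds agree. Since Eq. (11) is strictly increasing in $I_c$, this also forces $I_c\to1/d$. As $q\to\infty$ we have $\phi_s\to\pi-\phi_q$, and the barrier tends to $B(\sin\phi_q)/d$. ∎

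The bound is also close to the barrier of a clean ring at slow flow. There $\Delta=\sqrt6\,I_c$ [5,16], about 22% above our value $2I_c$.

### C. Protection of the lower charges

In Ref. [1] the condensate became metastable again after each decay step. We can quantify this protection using only the charges and one current.

**Theorem 3.** *Let $1\le q<Q\le q_c$, and define $I_Q$ by $\Phi(I_Q)=2\pi Q$. Then*

$$
\frac{I_q}{I_Q}\le\frac{2qQ}{Q^2+q^2},\qquad
\Delta_q\ \ge\ I_Q\,B\!\left(\frac{2qQ}{Q^2+q^2}\right)\ \ge\ \frac23\,I_Q\left(\frac{Q^2-q^2}{Q^2+q^2}\right)^3. \tag{12}
$$

*Proof.* Use the variables of Sec. III with $I=I_q$ and $J=I_Q$. By the second variation of Eq. (7) at $r=1$, the condition $L_J\ge0$ becomes

$$
H\equiv-\partial_\theta^2+2K-4\ \ge0,\qquad K(\theta)=2n_J^3\,u_n(x,n_J)/J^2 . \tag{13}
$$

Let $k=f_I/f_J>1$ and $\zeta=k^2-1$. Since $nu_n$ does not decrease with $n$,

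$$
u(x,n_Jk^2)-u(x,n_J)\ \ge\ n_Ju_n(x,n_J)\ln k^2\ \ge\ n_Ju_n(x,n_J)\,\zeta/k^2 .
$$

The Euler-Lagrange equation of Eq. (7) then implies

$$
kk_{\theta\theta}\ge-k^2+r^2/k^2+K\zeta .
$$

Multiply by $\zeta$ and integrate, noting that $\oint\zeta kk_{\theta\theta}\,d\theta\le-\tfrac12\oint\zeta_\theta^2\,d\theta$. Together with Eq. (13), this gives

$$
\oint\zeta\left(k^2-\frac{r^2}{k^2}\right)d\theta\ \ge\oint\left(\tfrac12\zeta_\theta^2+K\zeta^2\right)d\theta\ \ge\ 2\oint\zeta^2\,d\theta .
$$

Equivalently, $\oint\zeta(\kappa^2-\zeta^2)k^{-2}d\theta\ge0$. Now

$$
2\kappa^2(\kappa-\zeta)-\zeta(\kappa^2-\zeta^2)=(\zeta+2\kappa)(\zeta-\kappa)^2\ge0,
$$

so $\oint(\kappa-\zeta)k^{-2}d\theta\ge0$, or $(1+\kappa)\oint k^{-2}d\theta\ge2\pi Q$. Since $r\oint k^{-2}d\theta=2\pi q$, we find $r/(1+\kappa)\le q/Q$. This rearranges to the first inequality in Eq. (12). The others follow from Eqs. (1) and (10) and the monotonicity properties of $B$. ∎

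For example, any ring with $q_c\ge3$ has $\Delta_2\ge0.040\,\hbar I_3$ and $\Delta_1\ge0.48\,\hbar I_3$ at the same $\mu$.

### D. Vortex-induced phase slips

In a wider ring the slip can proceed by vortices. Consider the GP energy in a flat periodic channel in two or three dimensions, with transverse widths $w_j$, free (Neumann) walls, and an arbitrary potential $V(x)$ along the flow. The states $\psi_q$ are now uniform across the channel, and $I_q$ and $I_c$ denote total currents of such flows. Paths from $\psi_q$ to a laterally uniform state of another winding may contain any vortex configuration.

Let $\epsilon_0$ be the lowest eigenvalue of $-\tfrac12\partial_x^2+V$, and define

$$
\xi=[2(\mu-\epsilon_0)]^{-1/2},\qquad \mathcal N=\prod_j\left\lceil w_j/\pi\xi\right\rceil .
$$

**Theorem 4.** *For any widths,*

$$
\Delta_q\ \ge\ \frac{I_c}{\mathcal N}\,B(I_q/I_c). \tag{14}
$$

*Proof.* Divide the cross-section into $\mathcal N$ equal cells with sides at most $\pi\xi$. In each cell write $\psi=\bar\psi(x)+\tilde\psi$, where $\bar\psi$ is the average over the cell. Related reductions are used for solitons in narrow strips [17].

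The quadratic part of the energy separates into contributions from $\bar\psi$ and $\tilde\psi$. By the Poincaré inequality, the latter is at least $(\epsilon_0-\mu+1/2\xi^2)\int|\tilde\psi|^2=0$. By Jensen's inequality, the cell average of $|\psi|^4$ is at least $|\bar\psi|^4$. The energy of each cell is thus at least the one-dimensional energy of $\bar\psi$ times the cell's cross-section.

Follow any path until the first of the $\mathcal N$ averages reaches the rim, defined with $I=I_q$ and $J=I_c$. At that moment all of them are in the well with winding $q$. By Lemma 2, every cell has energy at least $F_q/\mathcal N$, and one exceeds this by at least $I_cB(I_q/I_c)/\mathcal N$. ∎

The order of the factor $1/\mathcal N$ cannot be improved. In a wide uniform strip the barrier at fixed $I/I_c$ becomes independent of the width [8], while both $I_c$ and $\mathcal N$ grow linearly with it.

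## V. Decay near the critical current

### A. Maximal barrier

We now return to narrow rings and show that roughness cannot make the barrier arbitrarily large at given $I_c$. Let $\varepsilon=1-I_q/I_c$.

**Theorem 5.** *There is a numerical constant $C$ such that, for every GP ring at fixed $\mu$ and every subcritical state with $\varepsilon\le1/2$,*

$$
\tfrac{4\sqrt2}{3}\,\varepsilon^{3/2}\ \le\ \frac{\Delta_q}{I_c}\ \le\ C\left(\varepsilon^{5/4}+q^{-5/3}\right). \tag{15}
$$

Both powers of $\varepsilon$ are optimal. As $q\to\infty$ they are realised by the rings of Theorem 2 and by the uniform ring [5], respectively.

*Proof.* The lower bound follows from Eqs. (1) and (10). For the upper bound take $J=I_c$, $I=I_q$ and $k=f_I/f_J=1+w$. Below, $c$ and $C$ are positive numerical constants that may change from line to line, and all integrals are over $\theta$. With the optimal phase, Eq. (7) gives, up to a constant,

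$$
\frac FJ=\oint\left[\tfrac12h_\theta^2-\tfrac12h^2+\tfrac K4(h^2-1)^2\right]+\frac{(2\pi q)^2}{2\lambda[h]},\qquad\lambda[h]=\oint h^{-2}. \tag{16}
$$

The metastable state has $\lambda[k]=2\pi q/r$ and

$$
k_{\theta\theta}=-k+r^2/k^3+K(k^3-k). \tag{17}
$$

We will deplete the density on an arc of length

$$
\ell=\min(\kappa^{-1/2},\,q^{1/3}).
$$

*(1) The ratio $k$ is bounded.* Let $k$ have its maximum $k_m$ at $\theta=0$. Since $k_{\theta\theta}\ge-k$, we have $k\ge k_m\cos\theta\ge k_m/2$ for $|\theta|\le\pi/3$. Let $\chi=\cos(3\theta/2)$ on this interval and zero elsewhere. Equation (13) gives $\int K\chi^2\ge7\pi/24$, while Eq. (17) gives

$$
\int K(k^3-k)\chi^2\le\int k\left[\chi^2+(\chi^2)_{\theta\theta}\right]\le Ck_m .
$$

It follows that $k_m\le C$.

*(2) The excess $w$ is small on average.* We test the stability condition with the solution itself, a standard device for elliptic equations [13,18]. Equation (17) and step (1) give

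$$
Hw=\kappa^2k^{-3}-(k^{-3}-1+3w)-K(3w^2+w^3)\le\kappa^2-c(1+K)w^2 .
$$

Let $S$ be any arc of length $\ell$. Take $\chi=1$ on $S$, falling to zero with slope $1/\ell$ outside it. The inequality $\langle w\chi^3,Hw\chi^3\rangle\ge0$ implies

$$
c\int(1+K)w^3\chi^6\le\kappa^2\int w\chi^6+9\ell^{-2}\int w^2\chi^4 .
$$

Young's inequality absorbs the powers of $w$ on the right into the left-hand side, leaving

$$
\int_S(1+K)w^3\le C\ell\,(\kappa^3+\ell^{-6})\le C\ell^{-5}. \tag{18}
$$

*(3) Some arc supports a soft deformation.* By Lemma 1, $H$ has a positive zero mode $Z$. Let $\chi_a=\cos[\pi(\theta-a)/\ell]$ for $|\theta-a|\le\ell/2$, and zero elsewhere. Then $\langle Z\chi_a,HZ\chi_a\rangle=\int Z^2(\partial_\theta\chi_a)^2$. Averaging over $a$ shows that for some arc $S$ the function $s=tZ\chi_a$ satisfies

$$
\langle s,Hs\rangle\le(\pi/\ell)^2\int s^2 .
$$

*(4) The deformation opens a node at low cost.* Follow $h=k-s$ from $t=0$ until $h$ approaches zero. Along this path $0\le s<k$, and

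$$
\lambda[h]\ge\lambda[k]+D,\qquad D=\int\left(\frac{2s}{k^3}+\frac{3s^2}{k^4}+\frac{4s^3}{k^5}\right)\le9\int s .
$$

The last term of Eq. (16) thus changes by at most $-r^2D/2+r^2D^2/2\lambda[k]$. We expand the other terms exactly. The linear terms cancel by Eq. (17), and $s^4\le ks^3$, so

$$
\frac{F-F_q}{J}\le\tfrac12\langle s,Hs\rangle+\frac{D^2}{4\pi q}
+\int\left\{\tfrac32\left[1-\frac{r^2}{k^4}+K(k^2-1)\right]s^2-\left[\tfrac34Kk+\frac{2r^2}{k^5}\right]s^3\right\}.
$$

Here $D^2\le81\ell\int s^2$ and $1-r^2/k^4\le\kappa^2+4w$. Both $\ell/q$ and $\kappa^2$ are at most $\ell^{-2}$. Using also $r\ge1/2$ and steps (1) and (3), we find

$$
\frac{F-F_q}{J}\le\int_S\left\{C\left[\ell^{-2}+(1+K)w\right]s^2-c(1+K)s^3\right\}
\le C\int_S\left[\ell^{-6}+(1+K)w^3\right]\le C\ell^{-5}.
$$

The second inequality follows by maximising over $s$ at each point, and the third is Eq. (18).

Finally, when $\min h=\delta$ is small, we gather the whole phase winding into an interval of length $\delta$ around the minimum. There we interpolate $\psi$ linearly to the corresponding state of winding $q-1$. In this interval $|\psi|=O(\delta)$ and $|\psi'|=O(1)$, so the extra cost vanishes as $\delta\to0$. Hence $\Delta_q\le CI_c\ell^{-5}$, and $\kappa^2\le2\varepsilon$ gives Eq. (15). ∎

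### B. Range of stochastic phase slips

Mean-field dynamics conserves $F$, and damping lowers it. A state of winding $q$ that starts in the well, with excess energy below the bound (1), therefore never slips.

To include thermal noise we adopt the usual Arrhenius rate $\nu e^{-\Delta_q/k_{\rm B}T}$ [5], with the attempt frequency $\nu$ as an input. A slip during a time $t$ is then likely only if $\Delta_q\lesssim E_T\equiv k_{\rm B}T\ln(\nu t)$. By Eqs. (10) and (14), this requires

$$
1-\frac{I_q}{I_c}\ \lesssim\ \left(\frac{3\,\mathcal N E_T}{4\sqrt2\,\hbar I_c}\right)^{2/3}, \tag{19}
$$

with $\mathcal N=1$ for a narrow ring. Within our models, slips well outside this range cannot be explained by thermal activation at an unresolved defect, because such a defect is already accounted for in $I_c$. Conversely, for large $q$, Eq. (15) shows that the barrier of a narrow GP ring falls below $E_T$ over a relative range of at least order $(E_T/\hbar I_c)^{4/5}$.

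For orientation, in one measurement of Ref. [1] the $q=3$ flow was critical with $N\approx2\times10^5$ atoms of $^{87}$Rb in a ring of radius $R\approx12\,\mu$m. The uniform-density estimate $I=Nq\hbar/2\pi mR^2$ gives $\hbar I_c/k_{\rm B}\approx3.7\,\mu$K. For illustrative values $T=30$ nK, $\nu t=10^3$ and $\mathcal N=1$, Eq. (19) confines thermal slips to within about 10% of $I_c$. This number is only indicative for that experiment. Its local chemical potential at the constriction was one to three radial trap quanta, at the edge of a one-dimensional description.

## VI. Conclusions and outlook

We have shown that the critical current of a narrow annular condensate guarantees an explicit minimal barrier for every subcritical supercurrent, whatever the trapping potential. The tunnel junction is the extreme case, and the refined bound is optimal for every charge. At large charge, the exponents of the junction and of the uniform wire bracket the near-critical behaviour of all GP rings. These results relate the rapid and the stochastic decay regimes of Ref. [1] without a model of the roughness. Since the GP and Ginzburg-Landau energies have the same form, they also apply to inhomogeneous superconducting rings near the transition temperature.

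Our theorems concern mean-field energy barriers. They do not give the attempt frequency or the rate of quantum tunnelling, and they do not show that the decay stops after a single step. We have not evaluated the constant $C$ in Eq. (15). Vortices are included only for flat channels whose potential varies along the flow. An extension to general three-dimensional traps, where the streamlines move as the current changes, remains open.
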